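\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\pole}{\hat{\mathrm e}_N}
\newcommand{\av}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Low temperature expansion for $O(N)$ models]{A short proof of the low
temperature expansion for classical $O(N)$ vector models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Giuliani and Ott proved that the spin correlations of the classical $O(N)$ model
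in dimension $d\ge3$ have asymptotic expansions in powers of the temperature,
with errors uniform in the positions of the spins. We give a short proof of this
theorem. We iterate one integration by parts identity, with a Green's function
cut off at a finite distance, and control the iteration in a weighted norm. The
cutoff is then removed from the coefficients by comparing polynomials in the
temperature. Neither a priori pointwise decay of the correlations nor bounds on
Feynman graphs are needed.
\end{abstract}

\maketitle

\section{Introduction}

The infrared bound of Fr\"ohlich, Simon and Spencer \cite{FSS} shows that
classical $O(N)$ vector models order at low temperature $T$ in dimension
$d\ge3$. For $N=2$, Bricmont, Fontaine, Lebowitz, Lieb and Spencer \cite{BFLLS}
combined it with Gaussian integration by parts, and proved that the perturbation
series of the correlations in powers of $T$ is asymptotic. Giuliani and Ott
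\cite{GO} extended this result to all $N$. The ordered phase can also be studied
by Balaban's renormalization group \cite{Bal,BO}, which gives large distance
information as well, at a much higher technical cost.

The main difficulty is that the Green's function $G$ is massless. Integration by
parts produces sums against $\nabla G$, which is not summable. In \cite{GO},
which is the simplest treatment of general $N$ that we know of, this is overcome
by two sets of estimates. The true correlations are shown to decay, through
reflection positivity and a random cluster representation. The formal
coefficients are written as sums of connected Gaussian graphs, which are bounded
separately. An induction with two different regularizing masses then matches the
two objects.

Here we cut off $G$ at a distance $\ell$, and replace both sets of estimates by
the following observations.
\begin{enumerate}
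\item In a suitable weighted norm on polynomials, each order of the expansion
costs a factor $T\log\ell$. The weight is at least $\ell^{-5/4}$, so a trivial
bound on the remainder loses only $\ell^{5/4}$, \emph{whatever the order}. As
$\ell$ will be a power of $1/T$, this loss is recovered by expanding further.
\item The cutoffs $\ell$ and $2\ell$ give two polynomials in $T$ that
approximate the same correlation on an interval. Their coefficients must
therefore be close. Hence the coefficients converge as $\ell\to\infty$, and no
graph has to be estimated.
\end{enumerate}

Several ingredients are not new. The use of integration by parts together with
moment bounds comes from \cite{BFLLS}. From \cite{GO} we take the coordinates,
the exchange of two transverse components, the conditioning on all but the signs
of one component, and the idea of tracking a decay factor for monomials that are
odd in the gradients; our weight is a truncated version of that factor. We write
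integration by parts as a local Ward identity, as in \cite{AS}. The comparison
of polynomials at successive scales is the device behind Campanato's
characterization of H\"older spaces \cite{Cam}.

\subsection{The model and the infrared bound}

Fix $d\ge3$ and $N\ge2$, and let $\beta=1/T$. On the $d$-dimensional discrete
torus $\Lambda_L$ of side $L$, let $\av{\cdot}_{L;h}$ be the average over spins
$S_x\in\bbS^{N-1}$ with density proportional to
\[
\exp\Big(\beta\sum_{\{x,y\}:\,x\sim y}S_x\cdot S_y+h\sum_xS_x^N\Big)
\]
with respect to the product of the uniform measures. For $h>0$ let $\mu_h$ be
any limit point of these measures as $L\to\infty$. Let $\mu$ be any limit point
of $\mu_h$ as $h\searrow0$, and write $\av{\cdot}$ for its average. We fix one
such $\mu$ for each $T$; no constant below depends on the choice. The measure
$\mu$ is invariant under the action of $O(N-1)$ on the first $N-1$ components.

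Let $G_L$ be the inverse of $-\Delta$ on functions of zero sum on $\Lambda_L$,
extended by zero on constants. We use the infrared bound in the following form.

\begin{proposition}[{\cite[Theorem 2.1]{FSS}}]\label{prop:IR}
If $f:\Lambda_L\to\R^N$ has zero sum and $h\ge0$, then
\[
\Big\langle\exp\sum_xf(x)\cdot S_x\Big\rangle_{L;h}
\le\exp\Big(\frac T2(f,G_Lf)\Big).
\]
\end{proposition}

The transfer matrix proof in \cite{FSS} does not require $L$ to be even; see
also \cite[Section 4.1]{JHL}. We quote two more classical facts. The first is
Griffiths' first inequality \cite{Gr67}: a finite Ising model with nonnegative
pair couplings and no field has nonnegative two-point functions. The second is
the expansion \cite[Theorem 4.3.1]{LL}
\begin{equation}\label{eq:G}
G(z)=C_d|z|^{2-d}+O(|z|^{-d}),\qquad |z|\to\infty,
\end{equation}
of the Green's function $G=(-\Delta)^{-1}\delta_0$ of $\Z^d$.

\subsection{Main results}

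For $\alpha^1,\dots,\alpha^N:\Z^d\to\Z_+$, write
$|\alpha|=\sum_{x,k}\alpha_x^k$ and $S^\alpha=\prod_{x,k}(S_x^k)^{\alpha_x^k}$.

\begin{theorem}\label{thm:main}
For all $n,K\in\Z_+$ there is $C=C(n,K,d,N)$ such that, whenever $|\alpha|\le K$
and $0<T\le1$,
\begin{equation}\label{eq:main}
\Big|\av{S^\alpha}-\sum_{i=0}^na_iT^i\Big|\le CT^{n+1}.
\end{equation}
The coefficients $a_i=a_i(\alpha)$ satisfy $|a_i|\le C$. They are given by
\eqref{eq:ai} and the explicit recursion \eqref{eq:rec}, in which all lattice
sums converge absolutely.
\end{theorem}

For $T\ge1$ the left side of \eqref{eq:main} is trivially $O(T^n)$. Theorem
\ref{thm:main} contains \cite[Theorem 1.3]{GO}, where the error is written as
$CT^{n+1-\epsilon}$ and $h$ tends to zero through points at which the pressure
is differentiable. Asymptotic expansions are unique, so the $a_i$ are the same
as in \cite{GO}. As an illustration of the recursion we recover
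\cite[Corollary 1.4]{GO}, with the lattice sum evaluated.

\begin{corollary}\label{cor:mag}
With $G_0=G(0)$,
\[
\av{S_0^N}=1-\frac{N-1}2G_0T
-\frac{N-1}8\Big((N-3)G_0^2+\frac{2G_0}d\Big)T^2+O(T^3).
\]
\end{corollary}

\subsection{Organization of the paper}

Section \ref{sec:not} fixes the notation, and Section \ref{sec:formal} defines
the coefficients. Section \ref{sec:IR} derives the a priori bounds. Section
\ref{sec:ibp} estimates the error in one step of the expansion, and Section
\ref{sec:ind} iterates that step and removes the cutoff. The elementary
estimates on the Green's function are proved in Appendix \ref{app}.

\section{Notations}\label{sec:not}

Edges $e=(x,x')$ of $\Z^d$ are oriented in the positive coordinate directions.
We write $\nabla_ev=v(x')-v(x)$, and $|e-z|$ stands for $|x-z|$. The Laplacian
is $\Delta v(x)=\sum_{y\sim x}(v(y)-v(x))$, and $(f,g)=\sum_xf(x)\cdot g(x)$.
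The north pole of $\bbS^{N-1}$ is $\pole$, and $\|\cdot\|_p$ is the norm of
$L^p(\mu)$, $1\le p<\infty$.

From now on $0<T\le1$. The cutoff $\ell$ belongs to $\{2,4,8,\dots\}$, unless we
explicitly allow $\ell=\infty$. Constants, including those in $O(\cdot)$, may
depend on $d$, $N$, $p$, the order of the expansion and the degree of the
monomial under consideration. Unless stated otherwise, they do not depend on
$T$, on $\ell$, or on any lattice position.

\section{Coordinates and the formal expansion}\label{sec:formal}

\subsection{Coordinates}

Fix a smooth $\zeta:\R\to[0,1]$ that vanishes on $(-\infty,1/4]$ and equals $1$
on $[1/2,\infty)$. Then $\vartheta(S)=\zeta(S^N)\arctan(S^{N-1}/S^N)$ is a
smooth function on the whole sphere. Put
\[
u_x=\sqrt\beta\,(S_x^1,\dots,S_x^{N-2}),\qquad
\phi_x=\sqrt\beta\,\vartheta(S_x),\qquad \eta_e=\nabla_e\phi .
\]
For $N=2$ there are no variables $u$. On the \emph{cap} $\{S_x^N>1/2\}$ we have
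\begin{equation}\label{eq:chart}
S_x=\big(\sqrt Tu_x,\ \rho_x\sin(\sqrt T\phi_x),\ \rho_x\cos(\sqrt T\phi_x)\big),
\qquad \rho_x=\sqrt{1-T|u_x|^2}.
\end{equation}
By the \emph{Taylor series} of an observable we mean the formal series obtained
by substituting \eqref{eq:chart} and expanding in $\sqrt T$. The current through
$e=(x,x')$ is
\[
J_e=\sqrt\beta\,\big(S_x^NS_{x'}^{N-1}-S_x^{N-1}S_{x'}^N\big).
\]
When both spins lie in the cap, it equals
$\sqrt\beta\rho_x\rho_{x'}\sin(\sqrt T\eta_e)$. Its Taylor series is thus
\begin{equation}\label{eq:R}
\eta_e-\sum_{r\ge1}T^rR_{r,e},\qquad
R_{1,e}=\tfrac16\eta_e^3+\tfrac12\big(|u_x|^2+|u_{x'}|^2\big)\eta_e .
\end{equation}
Each $R_{r,e}$ is a polynomial of degree $2r+1$ in $\eta_e,u_x,u_{x'}$, and it
is \emph{odd in $\eta_e$}.

\subsection{The cutoff}

Fix a smooth $\chi:\R^d\to[0,1]$ with $\chi(z)=1$ for $|z|\le1$ and $\chi(z)=0$
for $|z|\ge2$. Set $g_\ell(z)=\chi(z/\ell)G(z)$ and $g_\infty=G$. For finite
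$\ell$, define
\[
w(t)=\min\{1+t,\ell\}^{-5/4},\qquad t\in[0,\infty].
\]
The following lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:green}
Let either $f=\delta_x$ and $j=0$, or $f=\delta_{x'}-\delta_x$ with $x'\sim x$
and $j=1$. Put $v=g_\ell*f$ and $q=f+\Delta v$. Then $v$, $\nabla v$ and $q$
vanish at distance greater than $3\ell$ from $x$, and
\begin{equation}\label{eq:v}
|v(z)|\le\frac C{(1+|z-x|)^{d-2+j}},\quad
|\nabla_ev|\le\frac C{(1+|e-x|)^{d-1+j}},\quad
|q(z)|\le\frac C{\ell^{d+j}} .
\end{equation}
In particular,
\begin{equation}\label{eq:l1}
\sum_e|\nabla_ev|\le C\ell\ \text{ if }j=0,\qquad
\sum_e|\nabla_ev|\le C\log\ell\ \text{ if }j=1 .
\end{equation}
Moreover, for every $y\in\Z^d$,
\begin{equation}\label{eq:conv}
\sum_e|\nabla_ev|\,w(|e-y|)\le C\,w(|x-y|)^j\log\ell .
\end{equation}
\end{lemma}

\subsection{The recursion}

A \emph{monomial} is a finite product of the symbols $\phi_x$, $\eta_e$ and
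$u_x^k$, regarded as independent indeterminates. A \emph{polynomial} is a finite
linear combination of monomials, with coefficients independent of $T$. Inside an
average, the symbols stand for the random variables defined above. The
\emph{rank} of a monomial is its degree, with each factor $u_x^k$ counted twice.

For a monomial $M\ne1$ we define $\calK_r^\ell M$, $r\ge0$, according to three
cases. Whenever there is a choice, it is made by a fixed rule that does not
depend on $\ell$.
\begin{itemize}
\item[(A)] $M$ has a factor $\eta$. Write $M=\eta_{(x,x')}M'$, and let
$f=\delta_{x'}-\delta_x$.
\item[(B)] $M$ has no factor $\eta$, but has a factor $\phi$. Write
$M=\phi_xM'$, and let $f=\delta_x$.
\end{itemize}
In these two cases, let $v=g_\ell*f$ and set
\begin{equation}\label{eq:K}
\calK_0^\ell M=\partial_vM',\qquad
\calK_r^\ell M=\sum_e(\nabla_ev)\,R_{r,e}M'\quad(r\ge1).
\end{equation}
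Here $\partial_v$ is the derivation with $\partial_v\phi_y=v(y)$,
$\partial_v\eta_e=\nabla_ev$ and $\partial_vu_y^k=0$.
\begin{itemize}
\item[(C)] $M$ has only factors $u$. Choose a component $k$ that occurs in $M$,
and let $M^*$ be the observable obtained by replacing every $u_x^k$ by
$\sqrt\beta S_x^{N-1}$. Define $\calK_r^\ell M$ as the coefficient of $T^r$ in
the Taylor series of $M^*$. In particular, $\calK_0^\ell M$ is $M$ with $u^k$
replaced by $\phi$.
\end{itemize}
In all cases $\calK_r^\ell M$ has degree at most $\deg M+2r$, and the monomials
of $\calK_0^\ell M$ have rank strictly smaller than that of $M$. The next
definition is therefore an induction on $s$ and, for fixed $s$, on the rank.

\begin{definition}
The linear functionals $c_s^\ell$, $s\ge0$, on polynomials are defined by
\begin{equation}\label{eq:rec}
c_s^\ell(1)=\delta_{s,0},\qquad
c_s^\ell(M)=\sum_{r=0}^sc_{s-r}^\ell(\calK_r^\ell M)\quad(M\ne1).
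\end{equation}
\end{definition}

For finite $\ell$ all sums are finite. For $\ell=\infty$, in cases (A) and (B),
a term with $r\ge1$ means the series
$\sum_e(\nabla_ev)\,c^\infty_{s-r}(R_{r,e}M')$. We prove in Section
\ref{sec:infty} that it converges absolutely.

If the total degree of $S^\alpha$ in the first $N-1$ components is odd, then
$\av{S^\alpha}=0$ by symmetry, and we set $a_i=0$. Otherwise the Taylor series
of $S^\alpha$ has the form $\sum_{r\ge0}T^rP_r$, with $P_r$ a polynomial of
degree $2r$ in $u$ and $\phi$, and we set
\begin{equation}\label{eq:ai}
a_i=\sum_{r=0}^ic_{i-r}^\infty(P_r).
\end{equation}

\section{Applications of the infrared bound}\label{sec:IR}

\begin{lemma}\label{lem:apriori}
For all $x$ and $p$, and all finitely supported $q:\Z^d\to\R$,
\begin{equation}\label{eq:apriori}
\|S_x-\pole\|_p\le C\sqrt T,\qquad
\|(q,\phi)\|_2^2\le16\,(|q|,G*|q|).
\end{equation}
\end{lemma}

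\begin{proof}
Fix $h>0$ and let $\bar S=L^{-d}\sum_xS_x$. Subtracting from $f$ its mean, we
see from Proposition \ref{prop:IR} that
$\av{\exp(f,S-\bar S)}_{L;h}\le\exp(\frac T2(f,G_Lf))$ for every $f$. Since
$d\ge3$, the Fourier sums $G_L(x,y)$ converge to $G(x-y)$. We apply the bound
with $f$ equal to $\pm\sqrt\beta\delta_x$ times a coordinate vector, and we also
expand it to second order in $f$. This gives
\begin{equation}\label{eq:centred}
\begin{split}
\limsup_{L\to\infty}\av{|S_x-\bar S|^p}_{L;h}&\le CT^{p/2},\\
\limsup_{L\to\infty}\av{(q,S^{N-1}-\bar S^{N-1})^2}_{L;h}&\le T(q,G*q).
\end{split}
\end{equation}

Next we show that the field aligns $\bar S$, in the spirit of \cite{Gr66}. Let
$\xi=\bar S-|\bar S|\pole$. The measure with $h=0$ is $O(N)$ invariant. Hence,
given $|\bar S|=r>0$, the direction $\hat s=\bar S/r$ has density proportional
to $\exp(hL^dr\hat s^N)$ on the sphere. For any $\varepsilon>0$, this law
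concentrates at $\pole$ as $L\to\infty$, uniformly in $r\ge\varepsilon$. For
$r\le\varepsilon$ we have $|\xi|\le2\varepsilon$. So the bounded variable $\xi$
tends to zero in probability, and all its moments tend to zero. Since
$0\le1-|\bar S|\le|S_x-\bar S|$, we have
\[
|S_x-\pole|\le2|S_x-\bar S|+|\xi|,\qquad \bar S^{N-1}=\xi^{N-1}.
\]
Letting $L\to\infty$ and then $h\searrow0$, we obtain from \eqref{eq:centred}
the first claim, and also
\begin{equation}\label{eq:var}
\av{(q,S^{N-1})^2}\le T(q,G*q).
\end{equation}

Finally, in finite volume, condition on everything except the signs $\sigma_x$
of the variables $S_x^{N-1}$. These signs form an Ising model with couplings
$\beta|S_x^{N-1}S_y^{N-1}|$ and no field, so their conditional two-point
function is nonnegative. Also $\phi_x=\sigma_x|\phi_x|$, where $|\phi_x|$ is
fixed by the conditioning and is at most $4\sqrt\beta|S_x^{N-1}|$. Averaging and
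passing to the limit gives
$0\le\av{\phi_x\phi_y}\le16\beta\av{S_x^{N-1}S_y^{N-1}}$. The second claim now
follows from \eqref{eq:var} applied to $|q|$.
\end{proof}

\begin{lemma}\label{lem:taylor}
Let $F$ be a smooth function of $k$ spins, independent of $T$. Let $F_{<m}$ be
the Taylor series of $F(S_{x_1},\dots,S_{x_k})$, truncated before the order
$T^{m/2}$. Then
\[
\|F(S_{x_1},\dots,S_{x_k})-F_{<m}\|_p\le C(F,m,p)\,T^{m/2}.
\]
In particular, $\|M\|_p\le C$ for every monomial $M$.
\end{lemma}

\begin{proof}
$F_{<m}$ is the Taylor polynomial of $F$ at $(\pole,\dots,\pole)$ in the
coordinates $(S^1,\dots,S^{N-2},\vartheta(S))$, which are smooth on the whole
sphere. Thus $F-F_{<m}$ is a smooth function on a compact manifold, independent
of $T$, that vanishes to order $m$ at that point. It is therefore bounded
everywhere by $C\sum_i|S_{x_i}-\pole|^m$, and Lemma \ref{lem:apriori} applies.
Taking $m=1$ and $F$ a coordinate bounds the moments of $u_x^k$ and $\phi_x$.
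The last claim follows by H\"older's inequality.
\end{proof}

\section{Integration by parts}\label{sec:ibp}

\begin{lemma}\label{lem:step}
For every monomial $M\ne1$ and every $n\ge1$,
\[
\Big|\av M-\sum_{r<n}T^r\av{\calK_r^\ell M}\Big|\le C
\begin{cases}
T^n\log\ell+\ell^{-3/2}&\text{in case (A)},\\
T^n\ell+\ell^{-1/2}&\text{in cases (B) and (C)}.
\end{cases}
\]
\end{lemma}

\begin{proof}
In case (C), exchanging the components $k$ and $N-1$ gives $\av M=\av{M^*}$.
Lemma \ref{lem:taylor}, applied to $T^{(\deg M)/2}M^*$ with $m=\deg M+2n$, shows
that the error is $O(T^n)$.

In cases (A) and (B) we have $M=(f,\phi)M'$. Take $j$, $v$ and $q$ as in Lemma
\ref{lem:green}. The vector field
\[
D_v=\sqrt T\sum_zv(z)\Big(S_z^N\frac\partial{\partial S_z^{N-1}}
-S_z^{N-1}\frac\partial{\partial S_z^N}\Big)
\]
rotates finitely many spins, so it preserves the product of the uniform
measures. For $e=(y,y')$ one has $D_v(\beta S_y\cdot S_{y'})=-(\nabla_ev)J_e$.
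Integration by parts on a large torus therefore gives
\[
\av{D_vM'}_{L;h}=\sum_e(\nabla_ev)\av{J_eM'}_{L;h}
+h\sqrt T\av{(v,S^{N-1})M'}_{L;h}.
\]
All the observables are local and continuous. We may thus let $L\to\infty$ and
$h\searrow0$, and the last term disappears. On the other hand, $f=-\Delta v+q$
implies $(f,\phi)=\sum_e(\nabla_ev)\eta_e+(q,\phi)$. Together these give the
exact identity
\begin{equation}\label{eq:ward}
\av M=\av{D_vM'}+\sum_e(\nabla_ev)\av{(\eta_e-J_e)M'}+\av{(q,\phi)M'}.
\end{equation}
We treat the three terms in turn.

First, $D_vu_y=0$ and $D_v\phi_y=v(y)F(S_y)$, where $F$ is smooth, independent
of $T$, and equal to $1$ on the cap. By Lemma \ref{lem:taylor},
$\|F(S_y)-1\|_p\le CT^n$. Since $v$ is bounded, the Leibniz rule and H\"older's
inequality give $\av{D_vM'}=\av{\partial_vM'}+O(T^n)$.

Second, Lemma \ref{lem:taylor} for $\sqrt TJ_e$ with $m=2n+1$ gives
\[
\Big\|\eta_e-J_e-\sum_{1\le r<n}T^rR_{r,e}\Big\|_2\le CT^n .
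\]
The middle term of \eqref{eq:ward} thus equals
$\sum_{1\le r<n}T^r\av{\calK_r^\ell M}$ up to an error
$CT^n\sum_e|\nabla_ev|$, which is bounded by \eqref{eq:l1}.

Third, $q$ is $O(\ell^{-d-j})$ and is supported in a ball of radius $3\ell$. By
\eqref{eq:G}, $(|q|,G*|q|)\le C\ell^{2-d-2j}\le C\ell^{-1-2j}$. Lemma
\ref{lem:apriori} and the Cauchy--Schwarz inequality then bound the last term of
\eqref{eq:ward} by $C\ell^{-1/2-j}$.
\end{proof}

\section{Inductive expansion}\label{sec:ind}

\subsection{The weight}

Let $\delta(M)$ be the minimum of $|e-y|$ over all factors $\eta_e$ and $\phi_y$
of $M$, with $\min\emptyset=\infty$. Define
\[
\omega_\ell(M)=
\begin{cases}
w(\delta(M))&\text{if $M$ has an odd number of factors $\eta$},\\
1&\text{otherwise}.
\end{cases}
\]
Factors are counted with multiplicity. Note that
$\ell^{-5/4}\le\omega_\ell(M)\le1$ and $\omega_{2\ell}(M)\le\omega_\ell(M)$. For
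a polynomial $P=\sum_Mb_MM$, put $\omega_\ell(P)=\sum_M|b_M|\,\omega_\ell(M)$.

\begin{lemma}\label{lem:weight}
For every monomial $M\ne1$,
\[
\omega_\ell(\calK_0^\ell M)\le C\omega_\ell(M),\qquad
\omega_\ell(\calK_r^\ell M)\le C\omega_\ell(M)\log\ell\quad(r\ge1).
\]
\end{lemma}

\begin{proof}
In case (C), $\omega_\ell(M)=1$, and $\calK_r^\ell M$ has boundedly many terms
with bounded coefficients. In the other cases, let $Y$ be the set of sites $y$
such that $\phi_y$ is a factor of $M'$.

Suppose that $M$ has an even number of factors $\eta$, so that
$\omega_\ell(M)=1$. The bound for $r=0$ holds because $v$ is bounded. For
$r\ge1$, in case (A) it follows from \eqref{eq:l1}. In case (B), each monomial
of $R_{r,e}M'$ contains an odd power of $\eta_e$ and no other $\eta$. Its weight
is therefore at most $\ell^{-5/4}+\sum_{y\in Y}w(|e-y|)$, and we conclude by
\eqref{eq:l1} and \eqref{eq:conv} with $j=0$.

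Suppose that $M$ has an odd number of factors $\eta$. We are then in case (A),
and $w(|x-y|)\le\omega_\ell(M)$ for all $y\in Y$. Each term of $\partial_vM'$
arises by deleting one factor of $M'$. If this is a factor $\eta$, the
coefficient is bounded, the number of factors $\eta$ stays odd, and $\delta$
does not decrease. If it is $\phi_y$, the coefficient satisfies
\[
|v(y)|\le C(1+|x-y|)^{-2}\le Cw(|x-y|)\le C\omega_\ell(M).
\]
This proves the bound for $r=0$. For $r\ge1$, each monomial of $R_{r,e}M'$ again
has an odd number of factors $\eta$. These are $\eta_e$ and factors of $M$, so
its weight is at most $\omega_\ell(M)+\sum_{y\in Y}w(|e-y|)$. We conclude by
\eqref{eq:l1} and \eqref{eq:conv} with $j=1$.
\end{proof}

\subsection{The induction}

For a polynomial $P$, let $E_n^\ell(P)=\av P-\sum_{s<n}c_s^\ell(P)T^s$.

\begin{proposition}\label{prop:cutoff}
For every monomial $M$ and every $n\ge0$,
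\begin{align}
|c_n^\ell(M)|&\le C(\log\ell)^n\,\omega_\ell(M),\label{eq:cbound}\\
|E_n^\ell(M)|&\le C(\log\ell)^n\big(\ell^{5/4}T^n+\ell^{-1/4}\big)\,
\omega_\ell(M).\label{eq:Ebound}
\end{align}
\end{proposition}

\begin{proof}
Both bounds are clear for $M=1$. We argue by induction on $n$ and, for fixed
$n$, on the rank. By linearity, the inductive hypotheses extend to polynomials.
The bound \eqref{eq:cbound} is then immediate from \eqref{eq:rec} and Lemma
\ref{lem:weight}.

For $n=0$, \eqref{eq:Ebound} holds because
$|\av M|\le C\le C\ell^{5/4}\omega_\ell(M)$. For $n\ge1$, \eqref{eq:rec} gives
\[
E_n^\ell(M)=\Big(\av M-\sum_{r<n}T^r\av{\calK_r^\ell M}\Big)
+\sum_{r<n}T^rE_{n-r}^\ell(\calK_r^\ell M).
\]
Put $\varepsilon_n=\ell^{5/4}T^n+\ell^{-1/4}$. By Lemma \ref{lem:step}, the
bracket is at most $C\varepsilon_n\omega_\ell(M)\log\ell$ in absolute value.
Here we use $\omega_\ell(M)\ge\ell^{-5/4}$ in case (A), and $\omega_\ell(M)=1$
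in cases (B) and (C). In the last sum, the term $r=0$ has lower rank, and the
other terms have lower order. Since $T^r\varepsilon_{n-r}\le\varepsilon_n$, the
inductive hypothesis and Lemma \ref{lem:weight} bound each of them by
$C(\log\ell)^n\varepsilon_n\omega_\ell(M)$.
\end{proof}

\subsection{Removal of the cutoff}

The power of $\ell$ that multiplies $T^n$ in \eqref{eq:Ebound} does not grow
with $n$. This is what makes the next argument work.

\begin{proposition}\label{prop:limit}
For every monomial $M$ and every $s\ge0$, the limit
$c_s(M)=\lim_{\ell\to\infty}c_s^\ell(M)$ exists, and for all $\ell$
\begin{equation}\label{eq:rate}
|c_s^\ell(M)-c_s(M)|\le C\ell^{-1/10}\omega_\ell(M),\qquad
|c_s(M)|\le C(\log\ell)^s\omega_\ell(M).
\end{equation}
In particular $|c_s(M)|\le C$. Moreover, for every $n\ge1$,
\begin{equation}\label{eq:asympt}
\Big|\av M-\sum_{s<n}c_s(M)T^s\Big|\le CT^n .
\end{equation}
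\end{proposition}

\begin{proof}
By \eqref{eq:Ebound}, for every $m\ge1$,
\begin{equation}\label{eq:small}
|E_m^\ell(M)|\le C\ell^{-1/5}\omega_\ell(M)
\qquad\text{whenever }T^m\le3\ell^{-3/2}.
\end{equation}
Fix $s$, and put $m=15s+1$ and $t=\ell^{-3/(2m)}$. For $0<T\le t$,
\eqref{eq:small} applies to both cutoffs $\ell$ and $2\ell$. When we subtract,
$\av M$ cancels:
\[
\sup_{0<T\le t}\Big|\sum_{i<m}\big(c_i^\ell(M)-c_i^{2\ell}(M)\big)T^i\Big|
\le C\ell^{-1/5}\omega_\ell(M).
\]
If a polynomial of degree less than $m$ is bounded by $b$ on $(0,t]$, then its
coefficient of $T^s$ is at most $C(m)\,b\,t^{-s}$ in absolute value. Indeed, one
may rescale to $(0,1]$ and use the equivalence of norms in finite dimension.
Since $t^{-s}\le\ell^{1/10}$, we get
\[
|c_s^\ell(M)-c_s^{2\ell}(M)|\le C\ell^{-1/10}\omega_\ell(M).
\]
Summing over $\ell,2\ell,4\ell,\dots$ proves the convergence and the first bound
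in \eqref{eq:rate}. The second bound follows from the first and
\eqref{eq:cbound}. Taking $\ell=2$ gives $|c_s(M)|\le C$.

Given $n$ and $T$, now choose $\ell$ with $T^{-10n}<\ell\le2T^{-10n}$. Then
\eqref{eq:small} applies with $m=15n$. Together with \eqref{eq:rate}, it gives
\[
\Big|\av M-\sum_{s<15n}c_s(M)T^s\Big|\le C\ell^{-1/10}\le CT^n .
\]
The terms with $s\ge n$ are $O(T^n)$, and \eqref{eq:asympt} follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:infty}

We may assume that $S^\alpha$ has even degree in the first $N-1$ components. By
Lemma \ref{lem:taylor},
$\av{S^\alpha}=\sum_{r\le n}T^r\av{P_r}+O(T^{n+1})$. Up to a relabeling of the
sites, there are only finitely many $\alpha$ with $|\alpha|\le K$. So this
error, the number of terms of $P_r$ and their coefficients are bounded uniformly
in $\alpha$. Proposition \ref{prop:limit} then gives \eqref{eq:main} and
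$|a_i|\le C$, with $c_s$ in place of $c_s^\infty$ in \eqref{eq:ai}.

It remains to show that $c_s=c_s^\infty$, that is, that the $c_s$ satisfy
\eqref{eq:rec} with $\ell=\infty$. Fix $M\ne1$. By \eqref{eq:rec},
\eqref{eq:rate} and Lemma \ref{lem:weight},
\[
c_s(M)=\sum_{r=0}^sc_{s-r}(\calK_r^\ell M)+O(\ell^{-1/10}\log\ell).
\]
In case (C), and also for $r=0$, we have $\calK_r^\ell M=\calK_r^\infty M$ for
all large $\ell$. The remaining terms are
$\sum_e\nabla_e(g_\ell*f)\,c_{s-r}(R_{r,e}M')$.

By \eqref{eq:asympt}, $c_{s-r}(P)$ depends only on the function
$T\mapsto\av P$. We may therefore rewrite each factor $\eta$ of $M'$ as a
difference of two factors $\phi$. After this, each monomial of $R_{r,e}M'$
contains an odd power of $\eta_e$ and no other $\eta$, and its factors $\phi$
lie in a fixed finite set. For large $|e|$, the second bound in \eqref{eq:rate},
with the cutoff chosen in $(|e|,2|e|]$, gives
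\[
|c_{s-r}(R_{r,e}M')|\le C_M\,|e|^{-5/4}(\log|e|)^s .
\]
By \eqref{eq:v}, $|\nabla_e(g_\ell*f)|\le C_M|e|^{1-d}$ for large $|e|$,
uniformly in $\ell$. The product of these two bounds is summable over $e$. Hence
the series for $\ell=\infty$ converges absolutely, and dominated convergence
yields \eqref{eq:rec} with $\ell=\infty$. \qed

\subsection{Magnetization to second order}

We prove Corollary \ref{cor:mag}. For $s=0$, the recursion is satisfied by the
average for which $u^1,\dots,u^{N-2},\phi$ are independent Gaussian free fields.
So $c_0$ is this average. Using $c_0(\eta_e^2)=1/d$ and
$\sum_e(\nabla_eG)^2=G_0$, we obtain from rules (B) and (C)
\begin{gather*}
c_1(\phi_0^2)=\sum_e(\nabla_eG)\,c_0(R_{1,e}\phi_0)
=\frac{G_0}{2d}+(N-2)G_0^2,\\
c_1\big((u_0^k)^2\big)
=c_1(\phi_0^2)-c_0\big(\tfrac13\phi_0^4+|u_0|^2\phi_0^2\big)
=\frac{G_0}{2d}-G_0^2 .
\end{gather*}
The Taylor series of $S_0^N$ has $P_0=1$, $P_1=-\frac12(\phi_0^2+|u_0|^2)$ and
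$P_2=\frac1{24}\phi_0^4+\frac14|u_0|^2\phi_0^2-\frac18|u_0|^4$. Hence
\[
c_0(P_1)=-\frac{N-1}2G_0,\quad
c_1(P_1)=-\frac{N-1}{4d}G_0,\quad
c_0(P_2)=-\frac{(N-1)(N-3)}8G_0^2,
\]
and the corollary follows from \eqref{eq:ai}. \qed

\appendix

\section{Proof of Lemma \ref{lem:green}}\label{app}

The statement about supports is clear, since $g_\ell$ vanishes for $|z|\ge2\ell$
and $\ell\ge2$. By \eqref{eq:G}, the lattice differences of $G$ of order $m\le2$
are $O((1+|z|)^{2-d-m})$. The differences of $\chi_\ell=\chi(\cdot/\ell)$ of any
order $m$ are $O(\ell^{-m})$. By the product rule, $g_\ell$ obeys the same
bounds as $G$, which proves the first two bounds in \eqref{eq:v}.

Next, $q=q_0*f$, where $q_0=\delta_0+\Delta g_\ell$. Since $\Delta G=-\delta_0$,
\[
q_0(z)=G(z)\Delta\chi_\ell(z)
+\sum_{y\sim z}\big(\chi_\ell(y)-\chi_\ell(z)\big)\big(G(y)-G(z)\big).
\]
This vanishes unless $\ell-1\le|z|\le2\ell+1$. Thus $q_0=O(\ell^{-d})$. Its
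first differences involve at most second differences of $G$, and are
$O(\ell^{-d-1})$. This completes \eqref{eq:v}, and \eqref{eq:l1} follows by
summation.

For \eqref{eq:conv}, put $A=1+|e-x|$ and $B=1+|e-y|$. We have
$w(|e-y|)\le\ell^{-5/4}+B^{-5/4}$ and $A^{5/4-d}B^{-5/4}\le A^{-d}+B^{-d}$. The
sum of $A^{-d}$ or of $B^{-d}$ over any set of $O(\ell^d)$ edges is
$O(\log\ell)$. Therefore
\begin{equation}\label{eq:sum}
\sum_{e:\,|e-x|\le3\ell}A^{5/4-d}\,w(|e-y|)\le C\log\ell ,
\end{equation}
which implies \eqref{eq:conv} for $j=0$. For $j=1$, we raise the inequality
$\min\{1+|x-y|,\ell\}\le\min\{B,\ell\}+A$ to the power $5/4$ and rearrange it,
to get
\[
w(|e-y|)\le C\,w(|x-y|)\big(1+A^{5/4}w(|e-y|)\big).
\]
Multiplying by $|\nabla_ev|\le CA^{-d}$ and summing with the help of
\eqref{eq:sum} gives \eqref{eq:conv}. \qed

\end{document}
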